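\documentclass[10pt,leqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\vp}{\varphi}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\id}{\operatorname{id}}
\numberwithin{equation}{section}

\begin{document}

\title[Einstein manifolds and the shifted curvature operator]{Einstein manifolds and the shifted curvature operator of the second kind}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study Einstein manifolds with $\Ric=(n-1)\kappa g$ under sharp lower bounds on the curvature operator of the second kind $\mathring{R}$. The first result confirms a conjecture of Li and Petersen in all sufficiently large dimensions: if the manifold is complete and $\mathring{R}+\frac{2(n-1)}{n+2}\kappa\id$ is $\frac{n+2}{2}$-nonnegative, then it is locally symmetric, and it has constant curvature if the condition is strict somewhere. The borderline spaces are $\CP^{n/2}$ and the Einstein products of two spheres. The second result holds for every $n\geq 5$ and characterizes $\CP^{n/2}$ by the nonnegativity of the same operator.
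\end{abstract}

\maketitle

\section{Introduction}

The curvature tensor of a Riemannian manifold $(M^n,g)$ acts on symmetric two-tensors by
\[
\overline{R}(\vp)_{ij}=\sum_{k,l=1}^n R_{iklj}\vp_{kl}.
\]
Compressing this action to traceless tensors gives \textit{the curvature operator of the second kind} $\mathring{R}$, so named by Nishikawa \cite{Nis86}. For real numbers $\lambda_1,\lambda_2,\dots$ and $\alpha\geq1$, we write
\[
\lambda_1+\cdots+\lambda_\alpha:=\lambda_1+\cdots+\lambda_{\lfloor\alpha\rfloor}+(\alpha-\lfloor\alpha\rfloor)\lambda_{\lfloor\alpha\rfloor+1}.
\]
A self-adjoint operator with eigenvalues $\lambda_1\leq\lambda_2\leq\cdots$ is called $\alpha$-nonnegative (respectively, $\alpha$-positive) if this sum is nonnegative (respectively, positive).

By a theorem of Tachibana \cite{Tac74}, closed Einstein manifolds with nonnegative curvature operator are locally symmetric. Kashiwada \cite{Kas93} proved the analogue for $\mathring{R}$, and Cao, Gursky, and Tran \cite{CGT23} extended it to four-nonnegative $\mathring{R}$. It was then shown that $\alpha$-nonnegativity of $\mathring{R}$ forces a closed Einstein manifold to have constant curvature for $\alpha$ asymptotic to $\frac14n$ by Dai and Fu \cite{DF24}, to $\frac{3}{10}n$ by Fu, Lu, and Dai \cite{FLD26}, to $\frac34n$ by Fu and Lu \cite{FL26}, and to $\frac54n$ by Li and Petersen \cite{LP26}. See also \cite{CW26} for related cone conditions.

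To obtain a sharp statement, one shifts the operator. Suppose $\Ric=(n-1)\kappa g$, let $W$ be the Weyl tensor, and set
\[
\mathcal{R}:=\mathring{R}+\frac{2(n-1)}{n+2}\kappa\id=\mathring{W}+\frac{3n}{n+2}\kappa\id .
\]
Building on the Bochner formula of Nienhaus, Petersen, and Wink \cite{NPW23}, Li \cite{Li24} proved that a closed Einstein manifold with $\frac{n+2}{2}$-positive $\mathcal{R}$ is a rational homology sphere. The condition is optimal, since $\CP^{n/2}$ and all Einstein products $\Sp^p\times\Sp^{n-p}$ lie on its boundary. Li and Petersen \cite[Conjecture 2]{LP26} proposed that it determines the metric as well.

\begin{conjecture}[Li--Petersen]\label{conj}
Let $(M^n,g)$ be a closed connected Einstein manifold with $n\geq5$. If $\mathcal{R}$ is $\frac{n+2}{2}$-nonnegative, then $g$ is locally symmetric. If, in addition, $\mathcal{R}$ is $\frac{n+2}{2}$-positive at one point, then $g$ has constant positive curvature.
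\end{conjecture}

They proved rigidity under a stronger hypothesis, in which the shift $\frac{3n}{n+2}$ of $\mathring{W}$ is lowered to $\frac{3n}{n+8}$ and $\frac{n+2}{2}$ is lowered to a number asymptotic to $\frac n6$ \cite[Theorem 1.5]{LP26}. Our main result settles the conjecture in high dimensions.

\begin{theorem}\label{thm main}
There is an integer $n_0$ with the following property. Let $(M^n,g)$ be a complete connected Einstein manifold with $n\geq n_0$, and suppose $\mathcal{R}$ is $\frac{n+2}{2}$-nonnegative.
\begin{enumerate}
\item The metric $g$ is locally symmetric.
\item If $\mathcal{R}$ is $\frac{n+2}{2}$-positive at one point, then $g$ has constant positive curvature.
\end{enumerate}
\end{theorem}

Theorem \ref{thm main} has two corollaries. The first combines it with the classification in \cite{LP26}, which is recalled in Section 2.

\begin{corollary}\label{cor class}
Under the assumptions of Theorem \ref{thm main}, the universal cover of $M$ is, up to scaling, isometric to $\R^n$, $\Sp^n$, $\CP^{n/2}$, or an Einstein product $\Sp^p\times\Sp^{n-p}$ with $2\leq p\leq n-2$.
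\end{corollary}

The second concerns the unshifted operator. It raises the constant of \cite[Theorem 1.1]{LP26} from about $\frac54n$ to about $\frac32n$. At this threshold, only conclusions about harmonic forms were known \cite[Theorem B]{NPW23}.

\begin{corollary}\label{cor unshifted}
A complete connected Einstein manifold of dimension $n\geq n_0$ with $\frac{3n(n+2)}{2(n+4)}$-nonnegative curvature operator of the second kind has constant curvature.
\end{corollary}

The number $n_0$ can be extracted from the proof, but it is large and we have not computed it. Conjecture \ref{conj} remains open for $5\leq n<n_0$. In those dimensions we still reach the optimal shift if the lower bound is imposed on every eigenvalue.

\begin{theorem}\label{thm all n}
Let $(M^n,g)$ be a complete connected Einstein manifold with $n\geq5$. If $\mathcal{R}$ is nonnegative, then either $g$ has constant curvature or the universal cover of $M$ is isometric to $\CP^{n/2}$, up to scaling.
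\end{theorem}

We now describe the proofs. Normalize $\kappa=1$ and put $T=-\mathring{W}$. Let $t_1\geq\cdots\geq t_N$ be the eigenvalues of $T$, with orthonormal eigenvectors $\vp_1,\dots,\vp_N$. With $m=\frac{n+2}{2}$ and $\beta=\frac{3n}{n+2}$, the hypothesis of Theorem \ref{thm main} reads
\begin{equation}\label{adm}
t_1+\cdots+t_m\leq m\beta=\frac{3n}{2}.
\end{equation}
An algebraic Weyl tensor satisfying \eqref{adm} will be called \textit{admissible}. On an Einstein manifold we have $\Delta W=2(n-1)W-2Q$, where $Q$ is the quadratic expression \eqref{def Q}. For a symmetric two-tensor $h$, write $Q(h)=\sum Q_{ijkl}h_{ik}h_{jl}$. Theorem \ref{thm main} follows by the maximum principle from four algebraic statements.

\begin{theorem}\label{thm algebra}
There are constants $C_1\geq3$ and $n_0$ such that every admissible Weyl tensor $W$ in dimension $n\geq n_0$ has the following properties.
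\begin{enumerate}
\item If $t_1\geq C_1$ and $t_N>-\frac{n-2}{n}t_1$, then $Q(\vp_1)\leq(n-1)t_1$. Equality forces $t_1=n$.
\item If $t_N\leq-C_1$, $t_1\leq\frac{n}{n-3}|t_N|$, and $Q(\vp_N)\leq(n-1)t_N$, then $W$ has a sectional curvature greater than $\frac{100}{101}n$.
\item If the largest sectional curvature $K=W_{1212}$ of $W$ exceeds $\frac{100}{101}(n-2)$, then $Q_{1212}\leq(n-1)K$. Equality forces $K=n-2$.
\item If $|t_a|\leq2C_1$ for all $a$, then $\sum_at_aQ(\vp_a)\leq(n-1)\sum_at_a^2$. Equality forces $W=0$ or $t_1=\cdots=t_{\lfloor m\rfloor+1}=\beta$.
\end{enumerate}
\end{theorem}

Our guide is the method used by Li for K\"ahler manifolds in \cite{Li23}: pick a model space, evaluate the curvature operator of the second kind on the eigenvectors of the model, and average. Here the conjectured borderline spaces serve as models. For part (1) the model is $\Sp^p\times\Sp^{n-p}$, and the test tensors are $\vp_1$ and the mixed tensors between its eigenspaces. For parts (2) and (3) the model is $\Sp^2\times\Sp^{n-2}$. For part (4) it is $\CP^{n/2}$, whose two eigenvalues dictate the cubic inequality that we use.

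The estimates in \cite{DF24, FLD26, FL26, LP26} all come from the Bochner formula for the norm of the curvature. We use that formula only at the end, after the maximum principle for $t_1$ and $t_N$ has shown that either $M$ is locally a product or $T$ is bounded independently of $n$. Arguing at an extremal value of the curvature of an Einstein manifold goes back to Berger \cite{Ber66}; see also Brendle \cite{Bre10}.

Section 2 collects preliminaries, and Section 3 expresses $Q$ in terms of $T$. The four parts of Theorem \ref{thm algebra} are proved in Sections 4, 5, 6, and 7, and Section 7 also contains the proof of Theorem \ref{thm all n}. Section 8 proves Theorem \ref{thm main} and its corollaries.

\section{Preliminaries}

\subsection{Notation and Conventions}
Let $(V,g)$ be a Euclidean vector space of dimension $n\geq4$ with orthonormal basis $\{e_i\}$.
\begin{itemize}
\item $S^2(V)$ is the space of symmetric two-tensors, viewed as matrices, with $\langle A,B\rangle=\tr(AB)$. Its traceless part $S^2_0(V)$ has dimension $N=\frac{(n-1)(n+2)}{2}$.
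\item The tensors $E_{ii}=e_i\otimes e_i$ and $E_{ij}=\frac{1}{\sqrt2}(e_i\otimes e_j+e_j\otimes e_i)$, $i<j$, form an orthonormal basis of $S^2(V)$.
\item $\|\cdot\|$ is the Hilbert--Schmidt norm of an operator, and $|W|^2=\sum W_{ijkl}^2$. The unit sphere has $R_{ijij}=1$.
\item $s_+=\max\{s,0\}$, and constants implied by $O(\cdot)$ are absolute.
\end{itemize}
For any set $S$ of $r$ pairs $i<j$, either choice of sign, and any $x\in\R^n$,
\begin{equation}\label{gram}
\sum_{(i,j)\in S}(x_i\pm x_j)^2\leq(r+1)|x|^2.
\end{equation}
Indeed, the Gram matrix of the vectors $e_i\pm e_j$ has diagonal entries $2$, and its other entries have modulus at most $1$.

\subsection{The Curvature Operator of the Second Kind}
Given an algebraic Weyl tensor $W$, define $T$ on all of $S^2(V)$ by $T(h)_{ij}=\sum W_{ikjl}h_{kl}$. Then $Tg=0$, and $T=-\mathring{W}$ on $S^2_0(V)$. With $K_{ij}=W_{ijij}$, we have
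\begin{equation}\label{entries}
\langle TE_{ii},E_{jj}\rangle=K_{ij},\qquad \langle TE_{ij},E_{ij}\rangle=-K_{ij},\qquad \sum_jK_{ij}=0.
\end{equation}
In particular, $\langle TE_{ii},E_{ii}\rangle=0$ and $\tr T=0$. By Ky Fan's principle, \eqref{adm} implies
\begin{equation}\label{kyfan}
\sum_iw_i\langle T\psi_i,\psi_i\rangle\leq\frac{3n}{2}
\end{equation}
for every orthonormal family $\psi_i$ in $S^2_0(V)$ and all $w_i\in[0,1]$ with $\sum w_i=m$. Throughout, we write
\[
\tau=t_{\lfloor m\rfloor+1},\qquad \tau_0=\tau_+,\qquad \nu=\sum_a(t_a-\tau_0)_+ .
\]
Then \eqref{adm} is equivalent to
\begin{equation}\label{budget}
m\tau+\sum_a(t_a-\tau)_+\leq m\beta .
\end{equation}

\begin{lemma}\label{lemma tau}
If $n\geq5$ and $W$ is admissible, then $-3\leq\tau\leq\beta<3$, and
\[
m\tau_0+\nu\leq\tfrac{3n}{2}+4,\qquad \nu\leq2m(\beta-\tau_0).
\]
\end{lemma}
\begin{proof}
For $\tau\geq0$ this follows from \eqref{budget}. If $\tau<0$, then $\tr T=0$ gives $\nu\geq(N-m)|\tau|=(n-2)m|\tau|$. Hence $m\beta\geq\nu-m|\tau|\geq\frac{n-3}{n-2}\nu$, and the claims follow.
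\end{proof}

The model spaces, normalized so that $\kappa=1$, have the following spectra; see \cite{BK78, Li24}. On $\Sp^p\times\Sp^{n-p}$, the operator $T$ equals $n$ on the parallel traceless tensor and $1$ on the mixed tensors, and its other eigenvalues are negative. On $\CP^{n/2}$, its eigenvalues are $\beta$ and $-\frac{n-2}{n}\beta$.

\subsection{Einstein Manifolds}
If $\Ric=(n-1)g$, then $\mathring{R}=\id-T$, and the Weyl tensor satisfies (see \cite{Ham82, Bre10})
\begin{equation}\label{pde}
\Delta W=2(n-1)W-2Q,
\end{equation}
where
\begin{equation}\label{def Q}
Q_{ijkl}=\sum_{p,q}\left(\tfrac12W_{ijpq}W_{klpq}+W_{ipkq}W_{jplq}-W_{iplq}W_{jpkq}\right).
\end{equation}
Consequently,
\begin{equation}\label{pde T}
\langle(\Delta T)h,h\rangle=2(n-1)\langle Th,h\rangle-2Q(h).
\end{equation}

If $\mathcal{R}$ is $m$-nonnegative, then $\tr\mathring{W}=0$ shows that $\kappa\geq0$, and that $W=0$ when $\kappa=0$. So a complete non-flat $M$ can be scaled to have $\kappa=1$, and then $M$ and its universal cover are closed.

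We use the following classification \cite[Theorem 1.6]{LP26}, but only in the proofs of Corollary \ref{cor class} and Theorem \ref{thm all n}. \textit{A complete, simply connected, locally symmetric Einstein manifold of dimension $n\geq5$ has $m$-nonnegative $\mathcal{R}$ if and only if it is, up to scaling, one of the spaces listed in Corollary \ref{cor class}.}

\section{Identities}

For $h\in S^2(V)$, define operators on $S^2(V)$ by
\[
L_h\vp=h\vp+\vp h,\qquad D_h\vp=[h,[h,\vp]].
\]
In a basis where $h=\operatorname{diag}(x_1,\dots,x_n)$, both are diagonal:
\[
L_hE_{ij}=(x_i+x_j)E_{ij},\qquad D_hE_{ij}=d_{ij}E_{ij},\qquad d_{ij}:=(x_i-x_j)^2 .
\]
If $h$ is traceless with $|h|=1$, then $0\leq D_h\leq2$, and \eqref{entries} gives
\begin{equation}\label{traces}
\tr D_h=n,\qquad \tr L_h^2=n+2,\qquad \tr(D_hT)=-\tr(L_h^2T)=\langle Th,h\rangle .
\end{equation}

\begin{lemma}\label{lemma Q}
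Put $G(h)=\tr(D_hT^2)$ and $H(h)=\|L_hT-TL_h\|^2$. Then
\begin{equation}\label{Q identity}
Q(h)=|Th|^2+\tfrac13G(h)-\tfrac16H(h),
\end{equation}
and
\begin{equation}\label{GH}
8\sum_{i<j}d_{ij}K_{ij}^2\leq H(h)\leq8G(h).
\end{equation}
Moreover, $\|T\|^2=\frac34|W|^2$.
\end{lemma}
\begin{proof}
Summing over all four indices, set
\[
I_1=\sum x_i^2W_{ijkl}^2,\qquad I_2=\sum x_ix_jW_{ijkl}^2,\qquad I_3=\sum x_ix_kW_{ijkl}^2 .
\]
By the first Bianchi identity, $2W_{ipjq}W_{jpiq}=W_{ipjq}^2+W_{jpiq}^2-W_{ijpq}^2$. Thus \eqref{def Q} gives
\[
Q(h)=\sum_{i,j}x_ix_jQ_{ijij}=|Th|^2+I_2-I_3 .
\]

Extend $T$ by zero to skew-symmetric tensors. Its matrix in the basis $\{e_i\otimes e_j\}$ is $\frac12U_{ijkl}$, where $U_{ijkl}=W_{ikjl}+W_{iljk}$. The Bianchi identity also gives
\[
U_{ijkl}^2=2W_{ikjl}^2+2W_{iljk}^2-W_{ijkl}^2 .
\]
Summing this yields $\|T\|^2=\frac34|W|^2$. Summing it with weights yields
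\begin{align*}
G(h)&=\tfrac14\sum(x_i-x_j)^2U_{ijkl}^2=\tfrac32I_1+\tfrac12I_2-2I_3,\\
H(h)&=\tfrac14\sum(x_i+x_j-x_k-x_l)^2U_{ijkl}^2=3I_1-5I_2+2I_3 .
\end{align*}
Therefore $\frac13G-\frac16H=I_2-I_3$, which proves \eqref{Q identity}. Also,
\[
8G-H=9(I_1+I_2-2I_3)=\tfrac94\sum(x_i+x_j-x_k-x_l)^2W_{ijkl}^2\geq0 .
\]
The last sum is the squared norm of the commutator action in \cite{LP26}. Finally, the left-hand side of \eqref{GH} is the contribution to $H(h)$ of the entries $\langle TE_{ii},E_{jj}\rangle$.
\end{proof}

\section{The Largest Eigenvalue}

In this section $W$ is admissible, $h=\vp_1=\operatorname{diag}(x_1,\dots,x_n)$, and $D=D_h$. Put
\[
A=\sum_{a\geq2}(t_a-\tau)_+\vp_a\otimes\vp_a,\qquad B=\sum_{a\geq2}(\tau-t_a)_+\vp_a\otimes\vp_a,\qquad y^2=\sum_{i<j}d_{ij}K_{ij}^2 ,
\]
with $y\geq0$. Since $Dg=Dh=0$, \eqref{budget} and \eqref{traces} become
\begin{align}
n\tau+2\tr A&\leq3n-2t_1,\label{top1}\\
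n\tau+\tr(DA)-\tr(DB)&=t_1 .\label{top2}
\end{align}
The second identity is an average of $T$ over the tensors $E_{ij}$ with $x_i\neq x_j$. On $\Sp^p\times\Sp^{n-p}$ these are the mixed tensors. We first locate the borderline case.

\begin{lemma}\label{lemma border}
Let $n\geq9$. Then $t_1\leq n$. If $t_1=n$, then equality holds in \eqref{adm}, $t_2=\tau=1$, and $Q(h)\leq(n-1)n$.
\end{lemma}
\begin{proof}
Subtracting \eqref{top2} from \eqref{top1} gives
\[
\tr(DB)+\tr((2-D)A)\leq3(n-t_1).
\]
Both terms on the left are nonnegative, so $t_1\leq n$. Suppose $t_1=n$. Then both terms vanish and equality holds in \eqref{adm}.

If $d_{ij}=2$ for some pair, then $h=\pm\frac{1}{\sqrt2}(E_{ii}-E_{jj})$ and $K_{ij}=-n$. Hence $\langle TE_{ij},E_{ij}\rangle=n$, and
\[
2n\leq t_1+t_2\leq2\tau_0+\nu\leq\tfrac{3n}{2}+4,
\]
which is impossible for $n\geq9$. So $D<2$ and $A=0$. Now \eqref{top2} gives $t_2=\tau=1$, and $\tr(DB)=0$ gives $TE_{ij}=E_{ij}$ whenever $d_{ij}>0$. Thus $G(h)=y^2=n$, and Lemma \ref{lemma Q} yields $Q(h)\leq n^2+\frac n3-\frac{4n}{3}$.
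\end{proof}

The next lemma handles eigenvectors that are concentrated on a few coordinates.

\begin{lemma}\label{lemma elementary}
Suppose $\sum x_i^2=1$, $x_i^2\leq\frac12$ for all $i$, and $\max d_{ij}\geq1$. Put
\[
\sigma=\Big(\sum_{i<j}x_i^2x_j^2d_{ij}\Big)^{1/2},\qquad \chi=\sum_{i<j}(d_{ij}-1)_+ .
\]
Then, for all $z\geq0$,
\begin{equation}\label{elem}
\tfrac53z^2+(1-z/\sigma)_+-\tfrac{19}{32}\chi\geq\tfrac{1}{300}.
\end{equation}
\end{lemma}
\begin{proof}
By \eqref{gram}, $\chi\leq1$. Fix a pair and let $s=2|x_ix_j|\leq1$. From $(\frac12-x_i^2)(\frac12-x_j^2)\geq0$ we get $d_{ij}\leq\frac12(1+s)^2$. Since
\[
2-(1+s)^2\left(1-\tfrac23s^2\right)=\tfrac23(s^2+s-1)^2+\tfrac13(s-1)^2\geq0,
\]
it follows that $d_{ij}-1\leq\frac83x_i^2x_j^2d_{ij}$. Hence $\chi\leq\frac83\sigma^2$. A pair with $d_{ij}\geq1$ has $s\geq\sqrt2-1$, so $\sigma^2\geq\frac1{25}$.

The minimum over $z$ of $\frac53z^2+(1-z/\sigma)_+$ is $\frac53\sigma^2$ if $\sigma^2\leq\frac3{10}$, and is $1-\frac{3}{20\sigma^2}$ otherwise. So the left-hand side of \eqref{elem} is at least $\frac{1}{12}\sigma^2$ when $\sigma^2\leq\frac3{10}$, and at least $\frac35-\frac{19}{32}=\frac1{160}$ when $\sigma^2\geq\frac38$. In between, it is at least $1-\frac{3}{20\sigma^2}-\frac{19}{12}\sigma^2$. This is concave in $\sigma^2$ and takes the values $\frac1{40}$ and $\frac1{160}$ at the endpoints.
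\end{proof}

\begin{proof}[Proof of part (1) of Theorem \ref{thm algebra}]
Put $\ell=\frac{n-2}{n}t_1$. Every eigenvalue $t$ of $T$ lies in $(-\ell,t_1]$, so
\begin{equation}\label{quad}
t^2\leq\ell\tau-(\ell-\tau)t+(t_1+\ell)(t-\tau)_+,
\end{equation}
with strict inequality when $t<\tau$. We average \eqref{quad} against $D$, and use \eqref{traces} and then \eqref{top1}:
\begin{align*}
G(h)&\leq t_1\left((n-1)\tau-\tfrac{n-2}{n}t_1+\tfrac{2(n-1)}{n}\tr(DA)\right)\\
&\leq t_1\left(3(n-1)-\tfrac{3n-4}{n}t_1-\tfrac{2(n-1)}{n}\tr((1-D)A)\right).
\end{align*}
Lemma \ref{lemma Q} now gives
\begin{equation}\label{top main}
(n-1)t_1-Q(h)\geq\frac{2(n-1)}{3n}\,t_1\tr((1-D)A)+\frac43\left(y^2-\frac{t_1^2}{n}\right).
\end{equation}
Since $\sum_{i<j}d_{ij}K_{ij}=-t_1$ and $\sum_{i<j}d_{ij}=n$, the Cauchy--Schwarz inequality shows that $y^2\geq t_1^2/n$.

\textit{Case 1: $\max d_{ij}<1$.} The right-hand side of \eqref{top main} is nonnegative. If $Q(h)=(n-1)t_1$, then $A=0$, $\tr(DB)=0$, and equality holds in \eqref{top1}. Together with \eqref{top2}, this gives $t_1=n$.

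\textit{Case 2: $\max d_{ij}\geq1$.} We show that the right-hand side of \eqref{top main} is positive. Note that $-t_1\leq T\leq t_1$. Hence $0=\langle TE_{ii},E_{ii}\rangle\geq t_1x_i^2-t_1(1-x_i^2)$, so $x_i^2\leq\frac12$ and Lemma \ref{lemma elementary} applies. Put $z=y/t_1$.

The diagonal tensor $v=h^2-(\tr h^3)h$ is orthogonal to $h$, and $|v|=\sigma$. Using $\sum_jK_{ij}x_j=t_1x_i$, we obtain
\[
t_1\sigma^2-\langle Tv,v\rangle=\sum_{i<j}K_{ij}x_ix_jd_{ij}\leq y\sigma .
\]
As $T\leq3+A$ on the orthogonal complement of $h$, it follows that
\begin{equation}\label{diag gain}
\sum_i\langle AE_{ii},E_{ii}\rangle\geq\sigma^{-2}\langle Av,v\rangle\geq t_1(1-z/\sigma)_+-3 .
\end{equation}
Next, $(t-\tau)_+\leq\frac12(t_1+t)+3$ for $|t|\leq t_1$. Therefore $\langle AE_{ij},E_{ij}\rangle\leq\frac12(t_1-K_{ij})+3$ for $i<j$. If $1<d_{ij}\leq2$, then
\[
\frac{(d_{ij}-1)|K_{ij}|}{2t_1}\leq\frac{d_{ij}K_{ij}^2}{3t_1^2}+\frac{3(d_{ij}-1)^2}{16d_{ij}}\leq\frac{d_{ij}K_{ij}^2}{3t_1^2}+\frac{3}{32}(d_{ij}-1).
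\]
Combining these estimates with \eqref{diag gain} and $\chi\leq1$ gives
\[
\frac{\tr((1-D)A)}{t_1}\geq(1-z/\sigma)_+-\frac{19}{32}\chi-\frac13z^2-\frac{6}{t_1}.
\]
By \eqref{elem} and $t_1\leq n$, the right-hand side of \eqref{top main} is at least
\[
\frac23t_1^2\left(\frac1{300}-\frac3n-\frac6{t_1}\right)\geq\frac23t_1^2\left(\frac1{300}-\frac9{t_1}\right).
\]
This is positive provided $C_1>2700$.
\end{proof}

\section{The Smallest Eigenvalue}

We need two elementary lemmas. For a self-adjoint operator $L$, let $\mathcal{M}_r(L)$ be the sum of the squares of its $r$ largest positive eigenvalues and its $r$ most negative eigenvalues. Missing eigenvalues count as zero.

\begin{lemma}\label{lemma M}
If $|h|=1$ and $r\geq1$, then $\mathcal{M}_r(L_h)\leq4+\frac54(r-1)$.
\end{lemma}
\begin{proof}
Treating the positive and negative parts of $h$ separately, it suffices to prove the following. If $v_1\geq v_2\geq\cdots\geq0$, then the sum of the $r$ largest numbers $(v_i+v_j)^2$, $i\leq j$, is at most $(4+\frac54(r-1))|v|^2$.

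This is clear for $r=1$, so let $r\geq2$. We may choose the $r$ pairs so that they include $(1,1)$, and so that they include $(2,2)$ unless they all have the form $(1,j)$. If they all have this form, use $(v_1+v_j)^2\leq\frac54v_1^2+5v_j^2$. Otherwise there are at most $r-2$ pairs with $i<j$, and \eqref{gram} bounds the sum by $4|v|^2+(r-1)|v|^2$.
\end{proof}

\begin{lemma}\label{lemma kernel}
For $s,s'\in[-1,1]$ and $\mu\in[\frac14,\frac12]$,
\[
\tfrac18(s-s')^2\leq-\tfrac{\mu}{2}(s+s')+\tfrac12\max\{s,s',0\}.
\]
\end{lemma}
\begin{proof}
Assume $s\geq s'$. The left-hand side is convex, and the right-hand side is linear on each of the regions $s\leq0$ and $s\geq0$. So it is enough to check the vertices $(0,0)$, $(0,-1)$, $(-1,-1)$, $(1,-1)$, and $(1,1)$.
\end{proof}

\begin{proof}[Proof of part (2) of Theorem \ref{thm algebra}]
Write $h=\vp_N=\operatorname{diag}(x_1,\dots,x_n)$, where $x_1$ is the largest entry and $x_2$ is the smallest. Put
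\[
\ell=-t_N,\qquad \delta=1-x_1^2-x_2^2,\qquad \epsilon=\frac1n+\frac1\ell,\qquad \omega=\frac{n}{n-3}\ell+3 .
\]
Then $\omega=(1+O(\epsilon))\ell$. Complete the eigenbasis by $\vp_0=g/\sqrt n$, with $t_0=0$. The numbers $s_a=(t_a-\tau_0)/\omega$, $0\leq a\leq N$, lie in $[-1,1]$. Set
\[
u=\frac{(n+2)\tau_0}{\omega},\qquad v=\frac{\nu}{\omega},\qquad \varrho=\frac n\omega .
\]

Let $L=L_h$ and $L_{ab}=\langle L\vp_a,\vp_b\rangle$, so that $H(h)=\omega^2\sum L_{ab}^2(s_a-s_b)^2$. By \eqref{traces}, $\sum L_{ab}^2s_a=\ell/\omega-u$. Lemma \ref{lemma kernel} therefore gives
\begin{equation}\label{layer}
\frac{H(h)}{8\omega^2}\leq\mu\left(u-\frac\ell\omega\right)+\frac12\int_0^1\|L^\theta\|^2\,d\theta .
\end{equation}
Here $L^\theta$ is obtained from the matrix $(L_{ab})$ by replacing with zero all entries for which both $s_a\leq\theta$ and $s_b\leq\theta$.

Let $r=r(\theta)$ be the number of indices with $s_a>\theta$, so that $\int_0^1r\,d\theta=v$. The quadratic form of $L^\theta$ vanishes on a subspace of codimension $r$. Hence $L^\theta$ has at most $r$ positive and at most $r$ negative eigenvalues. By von Neumann's trace inequality,
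\[
\|L^\theta\|^2=\tr(LL^\theta)\leq\|L^\theta\|\,\mathcal{M}_r(L)^{1/2}.
\]
We have $\mathcal{M}_0=0$ and $\mathcal{M}_1(L)=4(1-\delta)$. Together with Lemma \ref{lemma M}, this shows that for every $r\geq0$,
\[
\tfrac12\|L^\theta\|^2\leq\tfrac12\mathcal{M}_r(L)\leq\tfrac23r+\tfrac43-\tfrac1{48}(|r-1|+\delta).
\]
In \eqref{layer}, take $\mu=\frac14$ if $u\geq1$ and $\mu=\frac12$ if $u<1$. Then $\mu(u-1)\leq\frac13(u-1)-\frac1{12}|u-1|$. With $w=\frac13u+\frac23v$, we arrive at
\[
\frac{H(h)}{8\omega^2}\leq1+w-\frac1{48}(|w-1|+\delta)+O(\epsilon).
\]
The right-hand side is increasing and Lipschitz in $w$, and $w\leq\varrho+O(\epsilon)$ by Lemma \ref{lemma tau}. Therefore
\begin{equation}\label{H upper}
\frac{H(h)}{8\omega^2}\leq1+\varrho-\frac1{48}(|\varrho-1|+\delta)+O(\epsilon).
\end{equation}

On the other hand, Lemma \ref{lemma Q} gives $Q(h)\geq\ell^2-\frac18H(h)$. The assumption $Q(h)\leq-(n-1)\ell$ then implies
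\[
\frac{H(h)}{8\omega^2}\geq\frac{\ell^2+(n-1)\ell}{\omega^2}\geq(1-O(\epsilon))(1+\varrho).
\]
Comparing with \eqref{H upper}, we get $|\varrho-1|+\delta\leq O(\epsilon)(1+\varrho)$. If $C_1$ and $n_0$ are large, then $\epsilon$ is small, and so
\[
\ell=(1+O(\epsilon))n,\qquad \delta=O(\epsilon).
\]

Finally, $0=\langle TE_{ii},E_{ii}\rangle\leq-\ell x_i^2+\omega(1-x_i^2)$ gives $x_i^2\leq\frac12+O(\epsilon)$. Thus $x_1$ and $-x_2$ both equal $\frac1{\sqrt2}+O(\epsilon)$. The unit tensor $k=\frac{1}{\sqrt2}(E_{11}-E_{22})$ satisfies $\langle h,k\rangle^2=1-O(\epsilon)$, and hence
\[
K_{12}=-\langle Tk,k\rangle\geq\ell\langle h,k\rangle^2-\omega\left(1-\langle h,k\rangle^2\right)=(1-O(\epsilon))n .
\]
This exceeds $\frac{100}{101}n$ when $C_1$ and $n_0$ are large. We now fix such a $C_1>2700$.
\end{proof}

\section{Sectional Curvature}

\begin{proof}[Proof of part (3) of Theorem \ref{thm algebra}]
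We test $T$ on eigenvectors of the model $\Sp^2\times\Sp^{n-2}$. Let $h$ be the unit multiple of $E_{11}+E_{22}-\frac2ng$. Then
\begin{equation}\label{plane}
\langle Th,h\rangle=\frac{n}{n-2}K .
\end{equation}
Let $\mathcal{U}$ be the span of the tensors $E_{ap}$ with $a\in\{1,2\}$ and $p\geq3$. Write the compression of $T$ to $\mathcal{U}$ as $\frac{K}{n-2}\id+Y$, and view $Y$ as a $2\times2$ block matrix $(Y_{ab})$. Define matrices with indices $p,q\geq3$ by
\[
F_{pq}=W_{12pq},\qquad S_{pq}=\tfrac12(W_{1p2q}+W_{1q2p}).
\]
Since $\langle TE_{ap},E_{bq}\rangle=W_{abpq}+W_{aqpb}$, we have
\[
(Y_{aa})_{pq}=-W_{apaq}-\tfrac{K}{n-2}\delta_{pq},\qquad \tr Y_{aa}=0,\qquad Y_{12}=\tfrac32F-S .
\]
The maximality of $K$ gives $W_{121p}=W_{122p}=0$ for $p\geq3$. Hence \eqref{def Q} becomes
\begin{equation}\label{Q plane}
\begin{aligned}
Q_{1212}&=K^2+\frac{K^2}{n-2}+\langle Y_{11},Y_{22}\rangle+\frac34\|F\|^2-\|S\|^2\\
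&\leq\frac{n-1}{n-2}K^2+\frac12\|Y\|^2 .
\end{aligned}
\end{equation}

Put $\delta=n-2-K$, and let $\Sigma$ be the sum of the positive eigenvalues of $Y$. In \eqref{kyfan}, give $h$ the weight $1$. Give an eigenvector of $Y$ the weight $c+\frac14$ if its eigenvalue is positive, and $c$ otherwise. Here $c\in[0,\frac12]$ is chosen so that the weights on $\mathcal{U}$ add up to $\frac n2$. Since $\tr Y=0$, we obtain
\[
\frac{3n}{2(n-2)}K+\frac14\Sigma\leq\frac{3n}{2}.
\]
Thus $\delta\geq0$ and $\Sigma\leq\frac{6n}{n-2}\delta\leq10\delta$, so that $\|Y\|^2\leq2\Sigma^2\leq200\delta^2$. By \eqref{Q plane},
\[
(n-1)K-Q_{1212}\geq\delta(K-100\delta).
\]
The assumption on $K$ says precisely that $K>100\delta$.
\end{proof}

\section{The Bochner Formula}

Put $p_j=\sum_at_a^j$. By \eqref{pde T}, an Einstein manifold with $\kappa=1$ satisfies
\begin{equation}\label{bochner}
\tfrac12\Delta\|T\|^2=\|\nabla T\|^2+2\Big((n-1)p_2-\sum_at_aQ(\vp_a)\Big).
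\end{equation}
For $1\leq a,b,c\leq N$, the numbers $J_{abc}=\langle L_{\vp_a}\vp_b,\vp_c\rangle=2\tr(\vp_a\vp_b\vp_c)$ are symmetric in their indices. For a function $f$ of three variables, write
\[
\E[f]=\sum_{a,b,c}J_{abc}^2\,f(t_a,t_b,t_c).
\]
This is unchanged when $f$ is symmetrized. Given $s\in\R$, let $F_s$ be the symmetrization of
\[
\frac{n-2}{2(n+4)}(s-x)\left(y+z+\frac{2x}{n-2}\right)^2+\frac{6}{n+4}(s-x)(x-y)(x-z).
\]
Then
\begin{equation}\label{schur}
F_s\geq0\quad\text{on }(-\infty,s]^3 .
\end{equation}
This is obvious for the first term. For the second, it is Schur's inequality applied to $s-x$, $s-y$, and $s-z$.

Both symmetrized terms vanish at $(s,s,s)$ and at $(s,-\frac{n-2}{n}s,-\frac{n-2}{n}s)$. With $s=\beta$, these are the triples that carry weight on $\CP^{n/2}$. The first term is a variant of the symmetric action used in \cite{DF24, LP26}. The second cancels the multiple of $p_3$ that the first leaves behind.

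\begin{lemma}\label{lemma cubic}
For every Weyl tensor in dimension $n\geq4$ and every $s\in\R$,
\[
3(n-1)p_2-3\sum_at_aQ(\vp_a)=\frac{(n-1)(n+2)}{n}(\beta-s)p_2+\E[F_s].
\]
\end{lemma}
\begin{proof}
The numbers $\langle D_{\vp_a}\vp_b,\vp_b\rangle$ and $|L_{\vp_a}\vp_b|^2$ are symmetric in $a$ and $b$. So \eqref{traces} gives
\[
\sum_at_aG(\vp_a)=p_3,\qquad \sum_at_aH(\vp_a)=-2p_3-2\E[xyz].
\]
By \eqref{Q identity},
\begin{equation}\label{cubic}
3\sum_at_aQ(\vp_a)=5p_3+\E[xyz].
\end{equation}

Next, we remove from \eqref{traces} the entries $\langle L_{\vp_a}\vp_b,g/\sqrt n\rangle=\frac{2}{\sqrt n}\delta_{ab}$. With $c_n=\frac{n+4}{n}$, this gives
\begin{equation}\label{marginals}
\sum_{b,c}J_{abc}^2=(n-2)c_n,\qquad \sum_{b,c}J_{abc}^2t_b=-c_nt_a .
\end{equation}
Thus $\E[x^j]=(n-2)c_np_j$ and $\E[x^{j-1}y]=-c_np_j$ for $j=2,3$. Expanding, we find
\begin{align*}
\tfrac12\E\left[(s-x)\left(y+z+\tfrac{2x}{n-2}\right)^2\right]&=c_n\left(n-3-\tfrac{2}{n-2}\right)sp_2+\tfrac{nc_n}{n-2}p_3-\E[xyz],\\
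\E[(s-x)(x-y)(x-z)]&=c_n(n-1)sp_2-nc_np_3-\E[xyz].
\end{align*}
Adding these with weights $\frac{n-2}{n+4}$ and $\frac{6}{n+4}$ yields
\[
\E[F_s]=\frac{(n-1)(n+2)}{n}sp_2-5p_3-\E[xyz].
\]
The lemma follows from \eqref{cubic}.
\end{proof}

\begin{proposition}\label{prop all n}
A closed Einstein manifold of dimension $n\geq4$ with $\kappa>0$ and $\mathcal{R}\geq0$ is locally symmetric.
\end{proposition}
\begin{proof}
Normalize $\kappa=1$, so that $t_1\leq\beta$. By \eqref{schur} and Lemma \ref{lemma cubic} with $s=\beta$, the last term of \eqref{bochner} is nonnegative. Integration gives $\nabla T=0$, and hence $\nabla W=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm all n}]
We may assume that $M$ is not flat and that $\kappa=1$. By Proposition \ref{prop all n}, $M$ is locally symmetric, so the classification recalled in Section 2 applies. The products of spheres are excluded because they have $t_1=n>\beta$.
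\end{proof}

\begin{proof}[Proof of part (4) of Theorem \ref{thm algebra}]
For $s\in[0,3]$, the partial derivatives of $F_s$ are bounded on $[-2C_1,2C_1]^3$ by a constant $C_2$ independent of $n$. Take $s=\tau_0$, and compare $F_s$ with its value at the point obtained by truncating each variable at $\tau_0$. By \eqref{schur}, \eqref{marginals}, and Lemma \ref{lemma tau},
\[
\E[F_{\tau_0}]\geq-3C_2(n+2)\nu\geq-3C_2(n+2)^2(\beta-\tau_0).
\]
Lemma \ref{lemma cubic} then gives
\[
3(n-1)p_2-3\sum_at_aQ(\vp_a)\geq(n+2)(\beta-\tau_0)\left(\frac{n-1}{n}p_2-3C_2(n+2)\right).
\]

If $p_2\geq6C_2n$, the last factor is positive and the desired inequality holds. Equality forces $\tau=\beta$, and then $t_1=\beta$ by \eqref{budget}.

If $p_2<6C_2n$, we use the bound $|Q|\leq\frac52|W|^2=\frac{10}{3}p_2$, which follows from \eqref{def Q} and the Cauchy--Schwarz inequality. It gives
\[
\sum_at_aQ(\vp_a)\leq p_2^{1/2}|Q|\leq\tfrac{10}{3}\sqrt{6C_2n}\;p_2 .
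\]
For $n_0$ large, this is less than $(n-1)p_2$ unless $W=0$.
\end{proof}

\section{Local Symmetry}

We first treat the case where the largest eigenvalue is extremal everywhere.

\begin{proposition}\label{prop product}
Let $(M^n,g)$ be a closed Einstein manifold with $\kappa=1$ and $n\geq9$. If $W$ is admissible and $t_1=n$ at every point, then $g$ is locally symmetric.
\end{proposition}
\begin{proof}
Pass to the universal cover, which is closed. By Lemma \ref{lemma border}, the eigenvalue $n$ is simple, so it has a smooth unit eigentensor $h$. The operator $P=n-T$ is nonnegative on $S^2_0(TM)$, and its kernel is spanned by $h$. Differentiating $Ph=0$ twice and using \eqref{pde T} and Lemma \ref{lemma border}, we get
\[
2\sum_i\langle P\nabla_ih,\nabla_ih\rangle=\langle(\Delta P)h,h\rangle=2Q(h)-2(n-1)n\leq0 .
\]
Since $\nabla_ih$ is orthogonal to $h$, it follows that $h$ is parallel. By the de Rham theorem, the manifold splits along the eigenspaces of $h$ into closed Einstein factors.

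A traceless tensor on one factor is orthogonal to $h$. As $t_2=1$ and $\mathring{R}=\id-T$, every factor has nonnegative curvature operator of the second kind. Factors of dimension at most three have constant curvature. The others are locally symmetric by Proposition \ref{prop all n}, or by \cite{Kas93}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm main}]
We may assume that $M$ is closed and $\kappa=1$. Put
\[
\Phi=\max_M\ \max\left\{t_1,\ \frac{n}{n-3}|t_N|\right\}.
\]

\textit{Case 1: $\Phi\leq2C_1$.} By part (4) of Theorem \ref{thm algebra}, the last term of \eqref{bochner} is nonnegative. Integration shows that this term vanishes and that $\nabla W=0$. Moreover, either $W\equiv0$ or $t_1\equiv\tau\equiv\beta$.

\textit{Case 2: $\Phi>2C_1$, and $t_1=\Phi$ at some point.} On the open set $\Omega$ where $t_1>\frac{n-3}{n-2}\Phi$, we have $t_1\geq C_1$ and
\[
|t_N|\leq\tfrac{n-3}{n}\Phi<\tfrac{n-2}{n}t_1 .
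\]
Given $q\in\Omega$, extend $\vp_1$ by parallel transport along geodesics from $q$. The function $f=\langle T\vp_1,\vp_1\rangle$ touches $t_1$ from below at $q$. By \eqref{pde T} and part (1) of Theorem \ref{thm algebra},
\[
\Delta f(q)=2(n-1)t_1-2Q(\vp_1)\geq0 .
\]
So $t_1$ is subharmonic on $\Omega$ in the barrier sense, and Calabi's strong maximum principle \cite{Cal58} gives $t_1\equiv\Phi$ on $M$. Then $f$ has a maximum at $q$, so equality holds above. Hence $t_1\equiv n$.

\textit{Case 3: $\Phi>2C_1$, and $\frac{n}{n-3}|t_N|=\Phi$ at some point $q$.} Then $t_N$ attains its minimum at $q$. Extending $\vp_N$ as before, we obtain $Q(\vp_N)\leq(n-1)t_N$ at $q$ from \eqref{pde T}. Let $K$ denote the largest sectional curvature of $W$, viewed as a function on $M$. Part (2) of Theorem \ref{thm algebra} gives $K(q)>\frac{100}{101}n$.

By \eqref{pde} and part (3), $K$ is subharmonic in the barrier sense wherever $K>\frac{100}{101}(n-2)$. As in Case 2, $K$ is constant and equality holds in part (3). So $K\equiv n-2$, and \eqref{plane} and Lemma \ref{lemma border} give $t_1\equiv n$.

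In Cases 2 and 3, $g$ is locally symmetric by Proposition \ref{prop product}. This proves statement (1). Together with Lemma \ref{lemma border}, the three cases also show that, unless $W\equiv0$,
\begin{equation}\label{equality}
t_1+\cdots+t_m=\frac{3n}{2}\quad\text{and}\quad\tau\geq1\quad\text{at every point of }M .
\end{equation}
This proves statement (2).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor class}]
Apply the classification recalled in Section 2 to the universal cover, which is locally symmetric by Theorem \ref{thm main}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor unshifted}]
Let $k=\frac{3n(n+2)}{2(n+4)}$, let $\lambda_1\leq\cdots\leq\lambda_N$ be the eigenvalues of $\mathring{R}$, and put $\Sigma=\lambda_1+\cdots+\lambda_m$. The trace of $\mathring{R}$ is $N\kappa$. So $\kappa\geq0$, and $M$ is flat if $\kappa=0$. Assume $\kappa=1$. Averaging over the remaining eigenvalues gives
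\begin{equation}\label{average}
0\leq\lambda_1+\cdots+\lambda_k\leq\Sigma+\frac{k-m}{N-m}(N-\Sigma).
\end{equation}
Since $(k-m)N=(n-1)(N-k)$, we get $\Sigma\geq-(n-1)$. As $t_a=1-\lambda_a$, this is \eqref{adm}.

Suppose $W\not\equiv0$. Then \eqref{equality} holds, so both inequalities in \eqref{average} are equalities. This forces $\lambda_N=\lambda_{\lfloor m\rfloor+1}=1-\tau\leq0$, which contradicts $\tr\mathring{R}>0$.
\end{proof}

\end{document}
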